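\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\GL{\mathrm{GL}}
\newcommand\pp{\mathfrak{p}}
\newcommand\inv{\mathrm{inv}}
\newcommand\eps{\varepsilon}

\title[Explicit exponents for plane curves]{Explicit exponents in the effective Shafarevich theorem for smooth plane curves}
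\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30 (11G50, 11J97, 14D07, 14H50, 14L24)}
\keywords{Shafarevich conjecture, Szpiro inequality, plane curves, discriminants, periods, effectivity}

\begin{document}

\begin{abstract}
We bound the equation of a smooth plane curve of degree $d\geq4$ over a number field by an explicit power of the discriminant of the field and the primes of bad reduction. The exponent has the correct order of growth in $d$, and for quartics we obtain a Szpiro inequality with the optimal exponent $18$. We deduce these bounds from the recently announced effective form of Vojta's inequality, by means of a new estimate for the periods of a degenerating ternary form.
\end{abstract}

\maketitle

\section{Introduction}

We determine, up to an absolute factor, the exponent with which the equation of a smooth plane curve can grow with its primes of bad reduction.

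Let $K$ be a number field with absolute discriminant $D_K$, let $S$ be a finite set of finite places of $K$, and put
\[
N_S=\prod_{\pp\in S}N\pp,\qquad \rho(K,S)=\frac{\log(D_KN_S)}{[K:\QQ]}.
\]
By Faltings's theorem \cite{Fal}, only finitely many smooth plane curves of a given degree $d\geq4$ over $K$ have good reduction outside $S$; see also \cite{JS}. Javanpeykar \cite{Jav} made this effective for $d=4$, using del Pezzo surfaces and the unit equation. The logarithmic heights in his proof are bounded by the exponential of a power of $D_KN_S$. For hyperelliptic curves and cyclic covers of the line, see \cite{dJR,vK}.

Much more has become available in 2026. Alp\"oge and his collaborators have announced the $abc$ inequality and an effective Mordell theorem \cite{AAC}. A preprint of OpenAI \cite{OAI} gives an effective form of Vojta's conjecture for points of bounded degree. Applied to moduli spaces with level structure, as in \cite{AV,JL}, the latter yields effective finiteness for every $d$, with heights bounded by \emph{some} computable multiple of $\rho(K,S)+1$; cf.\ \cite[\S1]{Mel}. It does not say what the multiple is, because the multiple depends on an unknown collection of exceptional subvarieties. Our main result supplies it.

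Write $h(F)$ for the absolute logarithmic Weil height of the coefficient vector of a form $F$, and $\mathfrak D_C$ for the minimal discriminant ideal of a plane curve $C$. Good reduction always means good reduction as a plane curve.

\begin{theorem}\label{thm:main}
Let $d\geq4$ and $n\geq1$. There is an effectively computable $c=c(d,n)$ with the following property. Let $[K:\QQ]\leq n$, and let $C$ be a smooth plane curve of degree $d$ over $K$ with good reduction outside $S$. Then $C$ has an equation $F$ over $K$ with
\[
h(F)\leq 5d\,\rho(K,S)+c,
\]
and
\[
N\mathfrak D_C\leq c\,(D_KN_S)^{(3d+2)(d-1)^2}.
\]
Even for $K=\QQ$, the numbers $5d$ and $(3d+2)(d-1)^2$ cannot be replaced by numbers smaller than $(d-1)/3$ and $(d-1)^3$, respectively.
\end{theorem}

For quartics we find the analogue of Szpiro's exponent $6$. Let $\delta_\pp(C)$ be the valuation at $\pp$ of the discriminant of an equation of $C$, over a finite extension, whose reduction is semistable in the sense of geometric invariant theory. Let $\gamma_\pp(C)$ be the order to which the invariants of $C$ are congruent at $\pp$ to those of a double conic. Such congruences occur at primes of hyperelliptic reduction \cite{LLLR}.

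\begin{theorem}\label{thm:quartic}
Let $n\geq1$ and $\eps>0$. There is an effectively computable $c=c(n,\eps)$ such that, if $[K:\QQ]\leq n$, every smooth plane quartic $C$ over $K$ with good reduction outside $S$ satisfies
\[
\sum_\pp\max\bigl(0,\ \delta_\pp(C)-\tfrac92\gamma_\pp(C)\bigr)\log N\pp\ \leq\ (18+\eps)\log(D_KN_S)+c.
\]
The number $18$ cannot be lowered, even for $K=\QQ$ and with $9/2$ replaced by any larger constant.
\end{theorem}

For example, if $F\in\ZZ[x,y,z]$ is a smooth quartic whose reduction modulo every prime is GIT-stable, then $|\Delta(F)|\ll_\eps\operatorname{rad}(\Delta(F))^{18+\eps}$.

The upper bounds in both theorems use the main result of \cite{OAI}, stated below as Theorem \ref{thm:vojta}. It is a recent preprint whose proof we have not checked, and a reader who does not wish to rely on it should read those bounds as conditional. Sections \ref{sec:local}, \ref{sec:arakelov} and \ref{sec:optimal} do not use it. In particular, our height inequalities over complex function fields (Corollary \ref{cor:ff}) are independent of it.

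The idea of the proof is to compare the height with the log canonical class on \emph{all} subvarieties of the moduli space, with a single constant. The surface $w^d=F$ carries the two-form $dx\wedge dy/w^3$. This form spans a Hodge line bundle, which appears in the work of Carlson--Toledo \cite{CT} and, for $d=4$, of Kond\=o \cite{Kon}. Its degree is bounded by the usual method for Arakelov inequalities \cite{VZ,Zuo}.

The difficulty is to show that this line bundle controls the equation. The form is not integrable against a limit curve of log canonical threshold at most $3/d$ (cf.\ \cite{Hac}), and such a curve can be semistable. Our main geometric result, Theorem \ref{thm:local}, bounds the resulting loss. It says that for an algebraic family $F_t$ with $F_0$ semistable and $\Delta(F_t)\not\equiv0$,
\[
\int_{\CC^2}|F_t(x,y,1)|^{-6/d}\ \ll\ |\Delta(F_t)|^{-\frac{2}{d(d-2)(2d-1)}}\,(\log|t|)^2\qquad(t\to0).
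\]
The exponent is best possible when $d$ is even. An estimate of a similar kind for binary forms is due to Bean \cite{Bean}.

In Section \ref{sec:optimal} we prove the lower bounds and discuss what we have not achieved. We do not find the exact exponents in Theorem \ref{thm:main}, and we do not know whether the term $\gamma_\pp$ in Theorem \ref{thm:quartic} is needed.

\begin{con}
For a place $v$ of $K$, the absolute value $|\cdot|_v$ extends a standard one on $\QQ$, and $n_v=[K_v:\QQ_v]/[K:\QQ]$. We write $\|F\|_v$ for the largest absolute value of a coefficient of $F$. The number $\eps$ is rational. The letter $c$ denotes effectively computable constants, which depend only on $d$, $n$ and $\eps$ unless stated otherwise.
\end{con}

\section{Plane curves}\label{sec:curves}

Fix $d\geq4$ and put $\mu=3(d-1)^2$. The discriminant $\Delta(F)$ of a ternary form of degree $d$ is a constant multiple of $\Res(F_x,F_y,F_z)$, and
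\begin{equation}\label{eq:disc}
\Delta(\lambda\,F\circ g)=\lambda^{\mu}(\det g)^{d(d-1)^2}\Delta(F);
\end{equation}
see \cite[Ch.~13]{GKZ}. If $C=\{F=0\}$ is smooth, we call the forms $\lambda F\circ g$ the \emph{equations} of $C$. The exponent of $\pp$ in $\mathfrak D_C$ is the least valuation of the discriminant of an integral equation over $K_\pp$. The curve has \emph{good reduction} at $\pp$ if this exponent is zero. The generic fibre of a smooth curve in $\PP^2_{\OO_{K,S}}$ has good reduction outside $S$.

Let $\mathcal G$ be the GIT quotient over $\ZZ$ of the space of plane curves of degree $d$ \cite{Ses}. Fix integral $\mathrm{SL}_3$-invariants $I_0,\dots,I_m$ of a common degree $e$ which embed $\mathcal G$ in $\PP^m_\ZZ$. In every characteristic, their common zeros are the unstable forms. Define
\[
|F|_v^{\inv}=\max_j|I_j(F)|_v^{1/e},\qquad h(C)=\sum_vn_v\log|F|_v^{\inv},
\]
\[
\delta_\pp(C)=\ord_\pp\Delta(F)-\frac{\mu}{e}\min_j\ord_\pp I_j(F).
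\]
If $d=4$, put $Q_*=xy+z^2$ and $P_{ij}(F)=I_i(F)I_j(Q_*^2)-I_j(F)I_i(Q_*^2)$, and define
\[
\gamma_\pp(C)=\min_{i,j}\ord_\pp P_{ij}(F)-\min_j\ord_\pp I_j(F).
\]
The numbers $h(C)$, $\delta_\pp(C)$ and $\gamma_\pp(C)$ do not depend on the equation. We have $\gamma_\pp\geq0$, and $0\leq\delta_\pp\leq\ord_\pp\Delta(F)$ for every integral equation $F$. We use the same definitions at the places of a complex function field.

On $\mathcal G_\QQ$, let $H$ be $1/e$ times the hyperplane class. Let $\boldsymbol\Delta\sim\mu H$ be the effective $\QQ$-Cartier divisor defined by $\Delta$. Then $h(C)$ is a height for $H$, and $\delta_\pp$ is the local intersection number with $\boldsymbol\Delta$.

Consider the affine $\QQ$-scheme of smooth plane curves of degree $d$ together with a basis of the $3$-torsion of the Jacobian. The group $\mathrm{PGL}_3$ acts freely on it. The quotient $M$ is a smooth affine scheme, finite over $\mathcal G_\QQ\setminus\boldsymbol\Delta$. Its tangent space at a point over $F$ is the degree $d$ part of the Jacobian ring of $F$. Let $\overline M$ be the normalization of $\mathcal G_\QQ$ in $M$.

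For $d=4$ we make one further modification. Let $\mathfrak a$ be the ideal sheaf generated by the $P_{ij}$, and replace $\overline M$ by its blow-up along $\OO(-2e\boldsymbol\Delta)+\mathfrak a^{9e}$. This does not change $M$. Let $\Lambda$ be $\boldsymbol\Delta$ minus $1/(2e)$ times the divisor defined by this ideal. By \cite{Sil}, Weil functions for $\Lambda$ are given by
\begin{equation}\label{eq:Lambda}
\lambda_{\Lambda,v}=\max\bigl(0,\ \lambda_{\boldsymbol\Delta,v}-\tfrac92\lambda_{\mathfrak a,v}\bigr).
\end{equation}

A \emph{test pair} $(Z,D)$ consists of a smooth connected projective complex variety $Z$ of positive dimension, a simple normal crossings divisor $D$, and a morphism $Z\to\overline M_\CC$ which is generically finite onto its image and maps $Z\setminus D$ into $M$. We keep the names $H$, $\boldsymbol\Delta$, $\Lambda$ for the pull-backs to $Z$. Note that $H$ is big on $Z$.

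\section{Vojta's inequality}

The following is the conjecture of \cite{Voj} with truncated counting function, together with the assertion of effectivity. It is \cite[Thm.~A]{OAI}. We state it in Vojta's formulation, following the account in \cite[\S1]{Mel}.

\begin{theorem}[OpenAI]\label{thm:vojta}
Let $Z$ be a smooth projective variety over a number field $k$, let $D$ be a simple normal crossings divisor, and let $A$ be an ample divisor. Fix Weil heights and a projective model of $(Z,D)$ over $\OO_k$. For an algebraic point $P\notin D$, let $S(P)$ be the set of primes of $k(P)$ at which $P$ meets $D$. Given $n$ and $\eps>0$, one can effectively compute from these data a proper closed subset $Z'\supset D$ and a constant $c$ such that
\[
h_{K_Z+D}(P)\leq\rho\bigl(k(P),S(P)\bigr)+\eps\,h_A(P)+c
\]
for all $P\notin Z'$ with $[k(P):k]\leq n$.
\end{theorem}

We use it only through the following standard consequence.

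\begin{lemma}\label{lem:transfer}
Let $\Theta$ be $H$, or $\Lambda$ if $d=4$, and let $\tau>0$ be rational. Suppose that, for every test pair, $K_Z+D$ is big and $\tau(K_Z+D)-\Theta$ is pseudo-effective. Let $[K:\QQ]\leq n$, and let $P\in M(\overline\QQ)$ lie over a curve $C/K$ with good reduction outside $S$. Then
\[
h_\Theta(P)\leq(\tau+\eps)\rho(K,S)+c,
\]
where $c$ may also depend on $\tau$.
\end{lemma}

\begin{proof}
Let $L/K$ be finite, and let $S_L$ be the set of primes over $S$. By Dedekind's theorem, the exponent of the different at a prime of ramification index $r$ is at least $r-1$, and it exceeds $r-1$ by at most the valuation of $r$. Hence $\rho(K,S)\leq\rho(L,S_L)$. If $L$ has bounded degree and $L/K$ is unramified outside $S$ and the divisors of a fixed integer, then also $\rho(L,S_L)\leq\rho(K,S)+c$. This applies to the field $L$ generated by the $3$-torsion of the Jacobian of $C$, over which $P$ is defined, and to its compositum with any fixed number field.

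We prove the inequality for the points $P$ on a given irreducible closed subvariety $Y$ of $M_{\overline\QQ}$, by induction on $\dim Y$. The case of a point is trivial. Otherwise, resolve the closure of $Y$ and its boundary. This gives a test pair $(Z,D)$ over a number field $k$, with $D$ the support of $\boldsymbol\Delta$. By induction we may discard any computable proper closed subset of $Y$, so we may regard $P$ as a point of $Z$.

Outside a computable finite set of primes, $P$ meets $D$ only over $S$. The first paragraph therefore gives $\rho(k(P),S(P))\leq\rho(K,S)+c$.

Let $A$ be ample on $Z$. The divisor $(\tau+\eps)(K_Z+D)-\Theta$ is big. Thus a search finds an integer $q\geq1$ and an effective divisor linearly equivalent to $q\bigl((\tau+\eps)(K_Z+D)-\Theta\bigr)-A$. Off this divisor,
\[
h_\Theta(P)+\tfrac1qh_A(P)\leq(\tau+\eps)h_{K_Z+D}(P)+c.
\]
Now apply Theorem \ref{thm:vojta} with $1/(q(\tau+\eps))$ in place of $\eps$. The construction of $\overline M$, resolution of singularities, and the comparisons of heights are all algorithmic, so the constant is effective.
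\end{proof}

\section{Degenerations of ternary forms}\label{sec:local}

Let $T$ be a smooth complex algebraic curve, let $t$ be a uniformizer at a point $0\in T$, and let $\OO$ and $v$ be the local ring and the valuation at $0$. Let $F$ be a ternary form of degree $d$ over $\CC(T)$ with $\Delta(F)\neq0$. We call $F$ \emph{primitive} if it has coefficients in $\OO$ and its reduction $F_0$ is non-zero. A base change multiplies both sides of the inequalities below by the ramification index. We therefore shrink $T$ and make base changes freely.

A \emph{semistable model} is a projective modification $\pi\colon\mathcal Y\to\PP^2\times T$ which is an isomorphism away from $t=0$, such that $\mathcal Y$ is smooth and the special fibre $\sum E_i$ is reduced with simple normal crossings. After a base change there is one dominating any given blow-up centred in the special fibre \cite{KKMS}. We may also require the strict transform of $\{F=0\}$ to have normal crossings with $\sum E_i$.

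Our first lemma says that a multiple conic in the special fibre forces the discriminant to vanish to high order.

\begin{lemma}\label{lem:conic}
Suppose that $F$ is primitive, that the coefficient of $y^d$ is a unit, and that $F_0$ vanishes on a smooth conic $\Gamma$. Let $k$ be an algebraic closure of $\CC(x)$, and let $(x,y_0)\in\Gamma(k)$. Let $y_1,\dots,y_r$ be those roots of $F(x,y,1)$, as Puiseux series in $t$ over $k$, whose constant term is $y_0$. Put $m_\Gamma=\sum_{i\neq j}v(y_i-y_j)$, the sum being over ordered pairs. Then
\[
v(\Delta(F))\geq(4d-2)\,m_\Gamma.
\]
\end{lemma}

\begin{proof}
We may assume $r\geq2$. Let $J$ be the ideal sheaf on $\PP^2\times T$ generated by $F_x,F_y,F_z$. Its zero set is the singular locus of $F_0$. This has dimension one, and $\Gamma$ is a component of it.

Take a semistable model on which $J$ becomes $\OO(-E)$, with $E=\sum u_iE_i$. Put $L=\pi^*\OO(1)$ and $\Phi=(d-1)L-E$. The partial derivatives generate $\Phi$ and define a morphism $\nabla$ from $\mathcal Y$ to the dual plane. Since $\sum E_i$ is principal, the class $-E\cdot[E]$ on the support of $E$ is represented by the effective cycle
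\[
W=\sum_{i<j}(u_i-u_j)^2\,[E_i\cap E_j].
\]

\emph{Step 1. We have $v(\Delta(F))=2(d-1)\,W\cdot L+W\cdot\Phi$.}
Let $g_1,g_2,g_3$ be general complex linear combinations of the partial derivatives, and let $\ell,\ell'$ be general complex linear forms. They define members of the base point free systems $|\Phi|$ and $|L|$, no three of which meet on the special fibre. By Poisson's formula, $\Res(f_1,f_2,g)/\Res(f_1,f_2,g')$ is the product of the values of $g/g'$ at the common zeros of $f_1$ and $f_2$, whenever $\deg g=\deg g'$. Hence
\begin{align*}
v(\Res(g_1,g_2,g_3))&=(d-1)\,v(\Res(g_1,g_2,\ell))+E\cdot\Phi^2,\\
v(\Res(g_1,\ell,g_2))&=(d-1)\,v(\Res(g_1,\ell,\ell'))+E\cdot\Phi\cdot L.
\end{align*}
As $F$ is primitive, $\Res(g_1,\ell,\ell')$ is a unit and $E\cdot L^2=0$. Therefore $E\cdot\Phi\cdot L=W\cdot L$ and $E\cdot\Phi^2=(d-1)W\cdot L+W\cdot\Phi$. The formula follows.

\emph{Step 2. If a component $W'$ of $W$ maps onto $\Gamma$, then $W'\cdot\Phi=W'\cdot L$.}
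Say $W'\subset E_i\cap E_j$, so that $u_i\neq u_j$. Near a general point of $W'$ choose analytic coordinates $s,s',\zeta$ with $t=ss'$, and put $f=s^{u_i}s'^{u_j}$. In the chart $z=1$, write $(F_x,F_y,F_z)=f\cdot(a_1,a_2,a_3)$. By Euler's formula $F=fg$, where $g=(xa_1+ya_2+a_3)/d$. Differentiating relative to $T$ gives
\[
a_1\,dx+a_2\,dy=dg+(u_i-u_j)\,g\,\frac{ds}{s}.
\]
Expand this in the basis $ds/s,d\zeta$. In the differential of a regular function, the coefficient of $ds/s$ vanishes on $W'$. Hence $g$ vanishes on $W'$. The coefficient of $d\zeta$ then shows that $a_1dx+a_2dy$ restricts to zero on $W'$. So, for general $p\in W'$, the line $\nabla(p)$ is the tangent to $\Gamma$ at $\pi(p)$. The claim follows because the dual of $\Gamma$ is again a conic.

\emph{Step 3. The coefficient of $\Gamma$ in $\pi_*W$ is $m_\Gamma$.}
By \cite[\S4.3]{Ful}, this coefficient is the Samuel multiplicity of $J=(F,F_x,F_y)$ at the generic point of $\Gamma$. We may compute it in the ring $k[[t,y-y_0]]$.

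We claim that $F_x$ is integral over $(F,F_y)$ in this ring. This is a variant of Teissier's Bertini theorem \cite{Tei}. By the valuative criterion \cite[\S6.8]{HS}, it suffices to test local $k$-homomorphisms $\varphi$ to $k[[u]]$. We may assume that $\varphi(t)$ is zero or a power of $u$. Extend $\partial/\partial x$ to $k$, and then coefficientwise to a derivation $\partial$ of $k[[u]]$. This derivation does not lower orders, and
\[
\varphi(F_x)=\partial(\varphi(F))-\varphi(F_y)\,\partial(\varphi(y)).
\]
The claim follows. So the multiplicity is the colength of $(F,F_y)$, which is $\sum_iv(F_y(x,y_i,1))=m_\Gamma$.

By Steps 2 and 3, the part of $W$ that maps onto $\Gamma$ has degree $2m_\Gamma$ against both $L$ and $\Phi$. The rest of $W$ has non-negative degree against both. Step 1 now gives the lemma.
\end{proof}

We turn to the integral $\Pi_F(t)=\int_{\CC^2}|F_t(x,y,1)|^{-6/d}$. The rational $d$-canonical form
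\[
\eta_F=(dx\wedge dy)^{\otimes d}/F(x,y,1)^3
\]
has divisor $-3\{F=0\}$ on the generic fibre. Take a semistable model having normal crossings with $\{F=0\}$, and regard $\eta_F$ as a rational section of $\omega_{\mathcal Y/T}^{\otimes d}$. Put
\[
\alpha(F)=\frac1d\min_i\ord_{E_i}\eta_F,\qquad \beta(F)=\alpha(F)+\frac{v(\Delta(F))}{d(d-1)^2}.
\]
Since $3/d<1$, the horizontal pole of $|\eta_F|^{2/d}$ is integrable. Integration in normal crossings charts gives
\begin{equation}\label{eq:asymp}
|t|^{2\alpha(F)}\ll\Pi_F(t)\ll|t|^{2\alpha(F)}(\log|t|)^2.
\end{equation}
Moreover $\Pi_{\lambda F\circ g}=|\lambda|^{-6/d}|\det g|^{-2}\,\Pi_F$. By \eqref{eq:disc}, the number $\beta=\beta(F)$ thus depends only on the curve $C=\{F=0\}$. Let $\delta$ and $\gamma$ be the invariants of $C$ at $0$ defined in Section \ref{sec:curves}.

\begin{theorem}\label{thm:local}
We have
\[
\beta\ \geq\ \Bigl(\frac1{d(d-1)^2}-\frac1{d(d-2)(2d-1)}\Bigr)\delta
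=\frac{d^2-3d+1}{d(d-1)^2(d-2)(2d-1)}\,\delta.
\]
If $d=4$, then also $36\beta\geq\max(0,\delta-\frac92\gamma)$.
\end{theorem}

\begin{proof}
Let $E$ be a component at which $\ord_E\eta_F$ is least, and put $w=\ord_E$, so that $w(t)=1$. We choose coordinates adapted to $w$.

Consider the $\OO$-module of linear forms $\ell$ over $\CC(T)$ with $w(\ell/z)\geq0$. If $f_1,f_2,f_3$ are three such quotients $\ell/z$, then the relative form
\[
f_1\,df_2\wedge df_3+f_2\,df_3\wedge df_1+f_3\,df_1\wedge df_2
\]
is regular along $E$. This bounds the valuation of the determinant of the three linear forms from below, so the module is a lattice. Take a basis of it as new coordinates $x,y,z$, and scale $F$ to be primitive. Then the image of the rational map $(x:y:z)\colon E\dashrightarrow\PP^2$ is not contained in a line.

After a general complex linear substitution, the coefficient of $y^d$ is a unit. Set $z=1$, so that $w(x)=w(y)=0$. The form $\eta_F$ has changed only by a scalar. Hence
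\[
\alpha(F)=A-\tfrac3d\,w(F),\qquad\text{where }A=\ord_E(dx\wedge dy)\geq0.
\]
Also $v(\Delta(F))\geq\delta$. If $\alpha(F)\geq0$, both assertions follow. So assume $\alpha(F)<0$.

Then $w(F)>0$, so $E$ dominates a component $\Gamma$ of $\{F_0=0\}$, and $\deg\Gamma\geq2$. In particular the residue of $x$ is transcendental over $\CC$. Let $y_1,\dots,y_d$ be the roots of $F(x,y,1)$ over $\CC(T)(x)$. Extend $w$ to the field obtained by adjoining them, and put $a_i=w(y-y_i)\geq0$. Then $w(F)=\sum a_i$. The number of indices with $a_i>0$ is the multiplicity of $\Gamma$ in $F_0$, so it is at most $d/\deg\Gamma$.

We claim that $A\geq a_i$ for all $i$. After a base change, the extension of $w$ is unramified, by Abhyankar's lemma. Write $y-y_i=t^{a_i}u$ with $u$ a unit. The relative differential $dy_i$ is a multiple of $dx$. Hence $dx\wedge dy=t^{a_i}\,dx\wedge du$, which proves the claim.

Put $r(s)=\#\{i:a_i>s\}$. It follows that
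\[
0<-\alpha(F)\leq\int_0^{\max a_i}\Bigl(\frac{3r(s)}d-1\Bigr)\,ds.
\]
This excludes $\deg\Gamma\geq3$. Thus $\Gamma$ is a smooth conic, and $r(s)\leq d/2\leq d-2$. For $r\leq d/2$ we have
\[
\frac{2r(r-1)}{d(d-2)}-\Bigl(\frac{3r}d-1\Bigr)=\frac{(d-2r)(d-2-r)}{d(d-2)}\geq0.
\]
Since $w(y_i-y_j)\geq\min(a_i,a_j)$, we also have $\int_0^\infty r(s)(r(s)-1)\,ds\leq m_\Gamma$. By Lemma \ref{lem:conic},
\begin{equation}\label{eq:loss}
-\alpha(F)\leq\frac{2m_\Gamma}{d(d-2)}\leq\frac{v(\Delta(F))}{d(d-2)(2d-1)}.
\end{equation}
This proves the first assertion with $v(\Delta(F))$ in place of $\delta$, and hence with $\delta$.

Now let $d=4$. Over $\CC[[t]]$ we can write $F=Q^2+t^aG$, where $a\geq1$, the form $Q_0$ defines $\Gamma$, and $Q_0$ does not divide $G_0$. Indeed, if $Q_0$ divides $G_0$ we can increase $a$ by changing $Q$, and this process stops because $F$ is not a square. The two roots in Lemma \ref{lem:conic} differ by a term of order $a/2$, so $m_\Gamma=a$.

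After a substitution in $\GL_3(\CC[[t]])$ we have $Q=Q_*$. The differential of $P_{ij}$ at $Q_*^2$ is an $\mathrm{SO}(Q_*)$-invariant linear form on quartics which vanishes on $Q_*^2$. Since $Q_*^2$ spans the invariant quartics, this differential is zero. As $Q_*^2$ is semistable, we get $\gamma\geq2a$. By \eqref{eq:loss}, $-\alpha(F)\leq a/4\leq\gamma/8$. Hence $36\beta\geq\delta-\frac92\gamma$, and $\beta\geq0$ by the first assertion.
\end{proof}

\begin{remark}
If $F_0$ is semistable, then $v(\Delta(F))=\delta$, and we obtain the estimate stated in the introduction. For even $d$, equality holds for $F=Q_*^{d/2}+tG$ with $G$ general. Indeed, the valuation with $w(Q_*)=2/d$ shows that $\alpha(F)\leq-1/d$. The $d^2-d+1$ eigenvalues of $G$ \cite{CS} give as many singular members with $t\neq0$, so $\delta\leq\mu-(d^2-d+1)=(d-2)(2d-1)$.
\end{remark}

\section{An Arakelov inequality for plane curves}\label{sec:arakelov}

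Put $k_d=1$ for $d=4,5$ and $k_d=2$ for $d\geq6$, and define
\[
\sigma_d=\frac{k_d\,d(d-2)(2d-1)}{6(d^2-3d+1)}.
\]
Thus $\sigma_4=28/15$ and $\sigma_5=45/22$, and $\sigma_d<(2d+2)/3$ for all $d\geq4$.

We use the following facts about a complex direct summand of a polarized rational variation of Hodge structure on an open subset of a smooth projective curve $B$. Assume that the local monodromies are unipotent, and let $\mathcal E$ be the graded Higgs bundle of the canonical extension.
\begin{enumerate}
\item[(H1)] The Hodge norm of a non-vanishing local section of $\mathcal E$ lies between two powers of $|\log|t||$. A holomorphic section of bounded norm on a punctured disc extends to a section of $\mathcal E$ \cite{Sch}.
\item[(H2)] A subsheaf of $\mathcal E$ which is stable under the Higgs field has degree at most zero \cite{Sim}.
\end{enumerate}
We also use the Schwarz lemma for period maps \cite{GS}: on any base, the norm of the Higgs field in a tangent direction is at most a constant times the Kobayashi length of that direction.

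\begin{theorem}\label{thm:arakelov}
For every test pair $(Z,D)$, the divisor $\sigma_d(K_Z+D)-H$ is pseudo-effective. In particular, $K_Z+D$ is big. If $d=4$, then $18(K_Z+D)-\Lambda$ is also pseudo-effective.
\end{theorem}

\begin{proof}
Let $U\subset Z\setminus D$ be the dense open set on which the map to $M$ has injective differential. By \cite[Thm.~0.2]{BDPP}, it suffices to show that the two divisors have non-negative degree on every smooth projective curve $\phi\colon B\to Z$ meeting $U$. We may replace $B$ by any finite cover. Put $\chi=\deg\phi^*(K_Z+D)$.

After such a replacement, the generic plane curve over $B$ has an equation $F$ over $\CC(B)$. Let $B^\circ\subset\phi^{-1}(U)$ be a dense open set on which $F$ is regular and smooth. Consider the surfaces $w^d=F$ over $B^\circ$. In their second cohomology, take the eigenspace of the covering group which contains the holomorphic form $\omega_F=dx\wedge dy/w^3$. We may assume that its local monodromies are unipotent. Let $\mathcal E=\mathcal E_0\oplus\mathcal E_1\oplus\mathcal E_2$ be its Higgs bundle, where $\mathcal E_j$ has type $(2-j,j)$.

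By Griffiths's residue calculus (see \cite{CT}), the fibre of $\mathcal E_j$ at a point of $B^\circ$ is the part $R_{jd}$ of degree $jd$ of the Jacobian ring of $F$. A tangent vector to $M$, that is, an element of $R_d$, acts by multiplication up to non-zero constants. In particular $\mathcal E_0$ is a line bundle, generated by $\omega_F$ on $B^\circ$. As $R$ vanishes above degree $3d-6$, we have $\mathcal E_2=0$ for $d\leq5$.

The square of the Hodge norm of $\omega_F$ is a constant multiple of $\Pi_F$. By (H1) and \eqref{eq:asymp}, the order of $\omega_F$ at $p\in B$ is $\alpha_p(F)$. Since $\sum_pv_p(\Delta(F))=0$, we find
\begin{equation}\label{eq:b}
b:=\deg\mathcal E_0=\sum_{p\in B}\beta_p.
\end{equation}

We claim that $b\leq k_d\chi/2$. Let $\mathcal T=\phi^*T_Z(-\log D)$, a bundle of rank $r=\dim Z$ and degree $-\chi$. Over $B^\circ$, the action of tangent vectors gives an injection $\theta\colon\mathcal T\to\End\mathcal E$. Logarithmic vector fields have locally bounded Kobayashi length on $Z\setminus D$. By the Schwarz lemma and (H1), the map $\theta$ therefore extends over $B$.

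The endomorphisms in $\theta(\mathcal T)$ commute, and the Higgs field of $\mathcal E$ on $B$ factors through $\theta$. So every subsheaf of $\theta(\mathcal T)$ is killed by the Higgs field of $\End\mathcal E$. By (H2), the Harder--Narasimhan slopes $s_1\geq\dots\geq s_r$ of $\mathcal T^\vee$ are non-negative; this observation is due to Zuo \cite{Zuo}. Their sum is $\chi$.

The subsheaf $\mathcal E_0\oplus\theta(\mathcal T)\mathcal E_0\oplus\theta(\mathcal T)^2\mathcal E_0$ is stable under the Higgs field. It is isomorphic to $\mathcal E_0\otimes(\OO_B\oplus\mathcal T\oplus\mathcal Q)$, where $\mathcal Q$ is a locally free quotient of $\Sym^2\mathcal T$, say of rank $q$. By (H2),
\[
(1+r+q)\,b\leq\chi+\deg\mathcal Q^\vee.
\]
If $q=0$, which is always the case for $d\leq5$, then $b\leq\chi/2$. Suppose that $q\geq1$. The slopes of $(\Sym^2\mathcal T)^\vee$ are the $s_i+s_j$ with $i\leq j$. The largest is at most $2\chi$, and all the others are at most $\chi$. Thus $\deg\mathcal Q^\vee\leq(q+1)\chi$, and so $b\leq\chi$. This proves the claim.

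Finally, $\mu\deg\phi^*H=\sum_p\delta_p$, and for $d=4$ we have $\deg\phi^*\Lambda=\sum_p\max(0,\delta_p-\frac92\gamma_p)$. By \eqref{eq:b} and Theorem \ref{thm:local},
\[
\frac{3(d^2-3d+1)}{d(d-2)(2d-1)}\,\deg\phi^*H\leq b\leq\frac{k_d}2\,\chi,
\]
and for $d=4$ also $\deg\phi^*\Lambda\leq36b\leq18\chi$.
\end{proof}

\begin{corollary}\label{cor:ff}
Let $B$ be a smooth projective complex curve of genus $g$, and let $S\subset B$ be finite. Let $C$ be a non-isotrivial smooth plane curve of degree $d\geq4$ over $\CC(B)$ with good reduction outside $S$. Then
\[
\sum_p\delta_p(C)\leq3(d-1)^2\sigma_d\,(2g-2+|S|).
\]
If $d=4$, then $\sum_p\max(0,\delta_p(C)-\frac92\gamma_p(C))\leq18(2g-2+|S|)$.
\end{corollary}

\begin{proof}
The cover of $B$ which trivializes the $3$-torsion of the Jacobian is \'etale outside $S$. Together with the preimage of $S$, it is a test pair.
\end{proof}

\section{An effective Shafarevich theorem with explicit exponents}

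In this section $[K:\QQ]\leq n$, and $C=\{F=0\}$ is a smooth plane curve of degree $d$ over $K$ with good reduction outside $S$.

\begin{theorem}\label{thm:height}
We have $h(C)\leq(\sigma_d+\eps)\rho(K,S)+c$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:arakelov} with Lemma \ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
The same two results give $h_\Lambda(P)\leq(18+\eps)\rho(K,S)+c$ for a point $P$ of $M$ over $C$. The Weil functions \eqref{eq:Lambda} are non-negative, so we may drop the archimedean terms of $h_\Lambda(P)$. This gives the inequality. Its optimality is Proposition \ref{prop:18}.
\end{proof}

It remains to pass from the invariants of $C$ to an equation over $K$ itself. The local step is a quantitative form of the minimization of hypersurfaces; cf.\ \cite{Kol}.

\begin{lemma}\label{lem:lattices}
There are $g_v\in\GL_3(K_v)$, almost all equal to $1$, and real numbers $c_v\geq0$ such that
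\[
\log\|F\circ g_v\|_v\leq\tfrac d3\log|\det g_v|_v+\log|F|_v^{\inv}+c_v,\qquad
\sum_vn_vc_v\leq\frac d3\cdot\frac{\log N_S}{[K:\QQ]}+c.
\]
\end{lemma}

\begin{proof}
If $v$ is finite and not in $S$, an equation with smooth reduction gives $c_v=0$.

Next let $v$ be archimedean, or in $S$ with residue characteristic at most $d^2$. Let $\Sigma$ be the set of forms $G$ over $K_v$ such that $\|G\|_v=1$ and $\|G\circ g\|_v\geq\frac12|\det g|_v^{d/3}$ for all $g\in\GL_3(K_v)$. This set is compact. It contains an equation of $C$, because $\|F\circ g\|_v/|\det g|_v^{d/3}$ has a positive infimum. It contains no unstable form, because such a form is destabilized by a one-parameter subgroup defined over $K_v$ \cite{Kem}. Hence $|G|_v^{\inv}$ has a positive lower bound on $\Sigma$, and we can take $c_v$ to depend only on $K_v$ and $d$. There are finitely many possible fields $K_v$, and their first-order theories are decidable (see \cite{PR} for the $p$-adic case). So a suitable bound can be found by a search, and these places contribute at most $c$.

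Finally, let $v\in S$ have residue characteristic greater than $d^2$. Let $\pi$ be a uniformizer, and let $\kappa$ be the residue field. Given a basis $\mathbf u$ of $K_v^3$, write $F=\sum_aF_ax^a$ in this basis. For $r\in\RR^3$, put
\[
f(\mathbf u,r)=\min_a(\ord F_a+a\cdot r)-\tfrac d3(\ord\det\mathbf u+r_1+r_2+r_3).
\]
This is unchanged by adding a constant to all the $r_i$. For rational $r$, let $G$ be the primitive multiple of the form $F(\sum\pi^{r_i}x_iu_i)$ by a fractional power of $\pi$. Then $f(\mathbf u,r)\leq f_0:=\frac1e\min_j\ord I_j(F)$, with equality if the reduction $\overline G$ is semistable.

Since $F$ is stable, the concave piecewise linear function $f(\mathbf u,\cdot)$ attains its maximum. It does so at a point with $r_3=0$ where three affinely independent exponents $a$ give the minimum. Such a point lies in $q^{-1}\ZZ^3$ for some $q\leq d^2$. The maxima for varying $\mathbf u$ thus have bounded denominators, and we can choose $(\mathbf u,r)$ of this kind with $f(\mathbf u,r)$ largest.

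We claim that $\overline G$ is then semistable. Grade $\kappa^3$ by the classes of the $r_i$ modulo $\ZZ$. This grading is an action of the $q$th roots of unity, where $q$ is invertible in $\kappa$, and the action preserves the line through $\overline G$. Suppose that $\overline G$ is unstable. Kempf's destabilizing weighted flag \cite{Kem} is defined over $\kappa$, and by its uniqueness it is graded. It is therefore split by a homogeneous basis, with destabilizing weights $\lambda\in\ZZ^3$ of sum zero. This basis lifts to vectors $\pi^{r_i'}u_i'$ with $u_i'\in K_v^3$. Then $f(\mathbf u',r')=f(\mathbf u,r)$, and $f(\mathbf u',r'+s\lambda)$ is larger for small $s>0$. This contradiction proves the claim, and so $f(\mathbf u,r)=f_0$.

The sum of $\lceil r_i-r_j\rceil-(r_i-r_j)$ over all $i$ and $j$ is at most $3$. So for some $j$ the sum over $i$ is at most $1$. Put $r_i''=\lceil r_i-r_j\rceil$. Then $f(\mathbf u,r'')\geq f_0-d/3$. Taking for $g_v$ the matrix of the basis $\pi^{r_i''}u_i$, we may take $c_v=-\frac d3\log|\pi|_v$.
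\end{proof}

\begin{proposition}\label{prop:descent}
Put $\eta=h(C)+\frac d3\log N_S/[K:\QQ]$. Then
\[
\frac{\log N\mathfrak D_C}{[K:\QQ]}\leq3(d-1)^2\eta+c,
\]
and $C$ has an equation $F'$ over $K$ with
\[
h(F')\leq\frac{3(d-1)}{d-2}\Bigl(\eta+\frac d2\cdot\frac{\log D_K}{[K:\QQ]}\Bigr)+c.
\]
\end{proposition}

\begin{proof}
Take $g_v$ and $c_v$ as in Lemma \ref{lem:lattices}. For finite $v$, let $G_v$ be a primitive multiple of $F\circ g_v$. By \eqref{eq:disc},
\[
-\log|\Delta(G_v)|_v\leq\mu\bigl(\log|F|_v^{\inv}+c_v\bigr)-\log|\Delta(F)|_v.
\]
For archimedean $v$, the right-hand side is at least $-c$. Summing over all places gives the first bound, by the product formula.

Put $\xi=\log D_K/[K:\QQ]$ and $\vartheta=\sum_vn_v\log|\det g_v|_v$. Apply the adelic form of Minkowski's second theorem \cite[Thm.~3]{BV} to the images of the unit balls under the $g_v$. It gives a basis $u_1,u_2,u_3$ of $K^3$ and real numbers $l_1\leq l_2\leq l_3$ with
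\[
l_1+l_2+l_3\leq\tfrac32\xi+c,
\]
such that $\log\|g_v^{-1}u_i\|_v$ is at most $0$ for finite $v$ and at most $l_i-\vartheta/3$ for archimedean $v$. Let $F'=F(\sum x_iu_i)$. Lemma \ref{lem:lattices} gives
\[
h(F')\leq\eta+d\,l_3+c.
\]
Together with the product formula, it also gives $\eta+a\cdot l\geq-c$ for every monomial $x^a$ which occurs in $F'$.

Since $C$ is not singular at $u_1$, some monomial $x_1^{d-1}x_j$ occurs. Since $C$ does not contain the line $x_3=0$, some monomial free of $x_3$ occurs. Hence
\[
\eta+(d-1)l_1+l_3\geq-c,\qquad \eta+d\,l_2\geq-c.
\]
It follows that $l_3\leq\frac32\xi+\frac\eta d+\frac{\eta+l_3}{d-1}+c$, that is,
\[
d\,l_3\leq\frac{2d-1}{d-2}\,\eta+\frac{3d(d-1)}{2(d-2)}\,\xi+c.
\]
This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:height} and Proposition \ref{prop:descent}, the two bounds hold with
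\[
\frac{3(d-1)}{d-2}\Bigl(\sigma_d+\frac d2\Bigr)+\eps\qquad\text{and}\qquad(d-1)^2(3\sigma_d+d)+\eps
\]
in place of $5d$ and $(3d+2)(d-1)^2$. Take $\eps$ small. The first number is less than $18$ for $d=4$ and less than $19$ for $d=5$. For $d\geq6$ it is less than $(d-1)(7d+4)/(2d-4)$, which is less than $5d$. The second is less than $(3d+2)(d-1)^2$, as $3\sigma_d<2d+2$. The last assertion is Proposition \ref{prop:fermat}.
\end{proof}

\section{Towards the optimal exponents}\label{sec:optimal}

\begin{proposition}\label{prop:fermat}
For every prime $p\nmid d$ there is a smooth plane curve $C$ of degree $d$ over $\QQ$, with good reduction outside $dp$, such that $\ord_p\mathfrak D_C\geq(d-1)^3$. Every equation $F$ of $C$ over $\QQ$ satisfies $h(F)\geq\frac{d-1}3\log p-c$.
\end{proposition}

\begin{proof}
Write $d=a_1+a_2+a_3$ with integers $a_i$ differing by at most one. Let $C$ be defined by $G=x^d+p^{a_1}y^d+p^{a_1+a_2}z^d$. The three exponents of $p$ are distinct modulo $d$, so there is no cancellation in the values of $G$ on $\QQ_p^3$. Thus, for $\lambda\in\QQ_p^\times$, the vectors on which $\lambda G$ is integral form a diagonal lattice.

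If $\lambda G\circ g$ is integral, then $g\ZZ_p^3$ lies in this lattice. By \eqref{eq:disc}, it therefore suffices to consider diagonal integral equations. The valuations of their coefficients are congruent modulo $d$ to a translate of $(0,a_1,a_1+a_2)$. Their sum is thus at least $\min_i(2a_i+a_{i+1})\geq d-1$, with indices modulo $3$. The valuation of the discriminant is $(d-1)^2$ times this sum. The last claim follows because $\Delta$ has degree $3(d-1)^2$.
\end{proof}

The next example adapts the use of Frey curves to show that Szpiro's exponent is optimal; cf.\ \cite{Mas}.

\begin{proposition}\label{prop:18}
There is a sequence of smooth plane quartics $C$ over $\QQ$, with sets of bad primes $S$, such that $\sum_p\gamma_p(C)\log p$ is bounded, while $\sum_p\delta_p(C)\log p$ tends to infinity and is at least $18\log N_S-c$.
\end{proposition}

\begin{proof}
Let $F_{a,b}=z^4+xy(x-ay)(x+by)$. Up to sign and a fixed power of $2$, its discriminant is $(ab(a+b))^6$. Its invariant of degree three is a non-zero multiple of $a^2+ab+b^2$. Hence $F_{a,b}$ is semistable for all complex $(a,b)\neq(0,0)$.

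The catalecticant invariant vanishes on $F_{a,b}$, since $\partial_x\partial_zF_{a,b}=0$, but it does not vanish on $Q_*^2$. Thus neither the $I_j(F_{a,b})$ nor the $P_{ij}(F_{a,b})$, which are binary forms in $a$ and $b$, have a non-trivial common zero. For coprime integers $a,b$, their greatest common divisors are therefore bounded. So $\sum\gamma_p\log p$ is bounded, and $\sum\delta_p\log p\geq6\log|ab(a+b)|-c$.

Now write $(2+i)^k=u+iv$ with $k\geq1$, and take $a=u^2$ and $b=v^2$. These are coprime and non-zero, and $a+b=5^k\geq|uv|$. Hence $N_S\leq10|uv|$ and $ab(a+b)\geq|uv|^3$. Let $k\to\infty$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:height} and Proposition \ref{prop:18}, the best constant in Theorem \ref{thm:height} for quartics lies between $2/3$ and $28/15$. We have not been able to determine it, or to remove $\gamma_\pp$ from Theorem \ref{thm:quartic}.

The question over function fields already bears on the geography of Kodaira fibrations. Consider a family of smooth curves of genus three, not all hyperelliptic, over a complete curve of genus $g$, with Hodge degree $\lambda>0$. It has $9\lambda$ hyperelliptic fibres, counted with multiplicity, and each contributes $28$ to $\sum\delta_p$. Removing $\gamma_p$ from Corollary \ref{cor:ff} would thus give $5\lambda\leq2g-2$. For the total space this reads $c_1^2\leq\frac{13}5c_2$, which is stronger than the Bogomolov--Miyaoka--Yau inequality.
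\end{remark}

\end{document}
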